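\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sturm theorems in the unit disc]
{Sturm theorems for linear differential equations\\ in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blaschke condition, linear differential equation, Nevanlinna class, uniform separation}
\subjclass[2020]{Primary 34M10; Secondary 30D35, 30H10, 30H15}

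\begin{abstract}
We prove counterparts of Sturm's separation and comparison theorems for $f''+Af=0$ in the unit disc, where $A$ is analytic and $|A(z)|(1-|z|^2)^2$ is bounded but not necessarily small. The zero-sequences of any two solutions are arbitrarily close to each other outside uniformly separated subsequences. One solution decides for all of them whether the zeros satisfy the Blaschke condition or are uniformly separated, and whether the solutions lie in the Nevanlinna class or in the union of the Hardy spaces. The counting and characteristic functions of solutions are estimated in terms of $A$ from above and, after averaging over the argument of $A$, from below. This yields the weakest possible conditions on $|A|$ for uniformly separated zeros, for separated Blaschke zeros, and for solutions of bounded characteristic with separated zeros.
\end{abstract}

\maketitle

\section{Introduction}

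Oscillation theory seeks to describe the zeros and the growth of all solutions of
\begin{equation}\label{eq:de}
  f''+Af=0
\end{equation}
by means of the coefficient $A$. On a real interval it rests on two theorems of Sturm: the zeros of any two solutions interlace, and a larger coefficient produces more zeros. Neither principle survives when $A$ is an arbitrary analytic function in the unit disc $\D$. For $A(z)=(1-z)^{-4}$ the solution $(1-z)e^{i/(1-z)}$ is zero-free, while the zeros of the solution $(1-z)\sin(1/(1-z))$ violate the Blaschke condition. If the sign of this coefficient is changed, then every zero-sequence satisfies the Blaschke condition; see \cite{H:2013}.

The local theory is nevertheless well understood. Let $H^\infty_2$ be the space of analytic functions $A$ in $\D$ for which
\[
  \nm{A}=\sup_{z\in\D}\,|A(z)|(1-|z|^2)^2<\infty.
\]
For all non-trivial solutions to vanish at most once, $\nm{A}\le1$ is sufficient by Nehari \cite{N:1949} and $\nm{A}\le3$ is necessary by Kraus \cite{K:1932}. Schwarz \cite{S:1955} proved that the zero-sequences are separated in the hyperbolic metric, with a common constant, precisely when $A\in H^\infty_2$.

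The global theory consists largely of sufficient conditions. Pommerenke \cite{P:1982} placed all solutions in the Nevanlinna class $\NN$ when $|A|^{1/2}$ is integrable, and in the Hardy space $H^2$ when $|A(z)|^2(1-|z|^2)^3$ is the density of a small Carleson measure. Gr\"ohn, Nicolau and R\"atty\"a \cite{GNR:2018} looked for conditions which make the zeros uniformly separated, and Gr\"ohn and Nicolau \cite{GN:2017} showed that a Carleson condition on $|A(z)|^p(1-|z|^2)^{2p-1}$ is enough for any $0<p<\infty$. For $p=2$ this condition places all solutions in some Hardy space, by a recent theorem of Gr\"ohn \cite{G:2025}. Solutions in $H^\infty$, $\mathrm{BMOA}$ and the Bloch space were studied by Gr\"ohn, Huusko and R\"atty\"a \cite{GHR:2018}.

In the converse direction, if all zero-sequences satisfy the Blaschke condition, then $|A|^p$ is integrable for $0<p<1/2$; see \cite{H:2013,HR:2015} for this result and for the problem of finding a condition that is both necessary and sufficient. For $A\in H^\infty_2$ this converse is void. It is pointed out in \cite{GHR:2018} that Nevanlinna theory is too coarse for slowly growing solutions. Indeed, if $A\in H^\infty_2$, then the characteristic of a solution is no larger than the error term in the lemma on the logarithmic derivative.

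Our aim is to show that both theorems of Sturm have counterparts in the whole class $H^\infty_2$, with bounded error terms, and to derive from them coefficient conditions which are necessary and sufficient. The approach is based on the fact that a small power of the angle between two solutions is strictly superharmonic.

\section{Main results}

Let $\HH(\D)$ be the space of analytic functions in $\D$, and let $m$ be the area measure with $m(\D)=1$. We write
\[
  \vp_b(z)=\frac{b-z}{1-\overline bz},\qquad \varrho(z,b)=|\vp_b(z)|,\qquad
  d\sigma(z)=\frac{dm(z)}{1-|z|^2}.
\]
The zero set of $f$ is $Z(f)$, and $\varrho(z,\emptyset)=1$. A positive measure $\mu$ on $\D$ is a Carleson measure if $\sup_{b\in\D}\int|\vp_b'|\,d\mu<\infty$. A sequence $\{z_n\}$ is separated if $\inf_{n\ne k}\varrho(z_n,z_k)>0$, and uniformly separated if in addition $\sup_{b\in\D}\sum_n(1-|\vp_b(z_n)|^2)<\infty$; see \cite[Chapters~VI--VII]{G:1981}. The Nevanlinna functions are denoted by $N(r,1/f)$ and $T(r,f)$, the spherical derivative by $w^\#=|w'|/(1+|w|^2)$, and the mean of $|g|$ over $|z|=r$ by $M_1(r,g)$.

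We begin with the separation theorem. In the disc, the zeros of two solutions coalesce instead of interlacing.

\begin{theorem}\label{th:sep}
Let $f_1,f_2$ be linearly independent solutions of \eqref{eq:de}, where $A\in H^\infty_2$.
\begin{itemize}
\item[\rm (i)] For each $0<q<\infty$ there is a constant $C=C(q,\nm{A})$ such that
\[
  \sum_{z\in Z(f_1)}\varrho\big(z,Z(f_2)\big)^q\,\big(1-|\vp_b(z)|^2\big)\le C,\quad b\in\D.
\]
\item[\rm (ii)] There is $p=p(\nm{A})>0$ such that
\[
  \sup_{1/2<r<1}\int_0^{2\pi}\left|\frac{f_1(re^{i\theta})}{f_2(re^{i\theta})}\right|^p d\theta<\infty.
\]
\item[\rm (iii)] $(f_1/f_2)^\#\,dm$ is a Carleson measure.
\end{itemize}
\end{theorem}

By (i), for any $\ve>0$ all zeros of $f_1$ outside a uniformly separated subsequence lie within distance $\ve$ of a zero of $f_2$.

\begin{corollary}\label{cor:sep}
Let $A\in H^\infty_2$. If one non-trivial solution $f$ of \eqref{eq:de} has one of the following properties, then every non-trivial solution has that property:
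\begin{itemize}
\item[\rm (i)] $Z(f)$ satisfies the Blaschke condition;
\item[\rm (ii)] $Z(f)$ is uniformly separated;
\item[\rm (iii)] $f\in\NN$;
\item[\rm (iv)] $f\in\bigcup_{0<p<\infty}H^p$.
\end{itemize}
Moreover, any non-trivial solutions $f_1,f_2$ satisfy $N(r,1/f_1)=N(r,1/f_2)+O(1)$ and $T(r,f_1)=T(r,f_2)+O(1)$ as $r\to1^-$.
\end{corollary}

The quotients $w=f_1/f_2$ in Theorem~\ref{th:sep} are exactly the uniformly locally univalent meromorphic functions. Although $w$ may have unbounded characteristic, (iii) shows that it maps almost every radius onto a curve of finite spherical length. If $w$ is also normal, then (iii) implies that it has uniformly bounded characteristic; compare to \cite{G:2021}. When $f_2$ is zero-free, (ii) is a theorem of Kim and Sugawa \cite{KS:2009}. For projective structures on compact Riemann surfaces, Deroin and Dujardin \cite{DD:2017} proved that $w$ takes all values with the same asymptotic density. Theorem~\ref{th:sep} and Corollary~\ref{cor:sep} are proved in Section~\ref{sec:sep}. Example~\ref{ex:log} shows that the corollary fails already if $|A(z)|(1-|z|^2)^2$ is allowed to grow like the square of a logarithm.

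We proceed to the comparison theorem. For $t>0$ and $0<r<1$, denote
\[
  E_t(A)=\big\{z\in\D:|A(z)|(1-|z|^2)^2>t\big\},\qquad
  \Lambda_t(r)=\sigma\big(E_t(A)\cap r\D\big).
\]
The second primitive of $A$ is the function $g$ with $g''=A$ and $g(0)=g'(0)=0$. The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$, and $a\asymp b$ means that $a\lesssim b\lesssim a$.

\begin{theorem}\label{th:comp}
There is an absolute constant $\kappa>1$ with the following property. Let $A\in H^\infty_2$, let $g$ be its second primitive, and let $f_\lambda$ be the solution of $f''+\lambda Af=0$ with $f_\lambda(0)=1$ and $f_\lambda'(0)=0$.
\begin{itemize}
\item[\rm (i)] For $|\lambda|=1$ and $0<r<1$,
\[
  N(r,1/f_\lambda)\lesssim1+\Lambda_{1/\kappa}(r),\qquad
  T(r,f_\lambda)\lesssim1+\Lambda_{1/\kappa}(r)+M_1(r,g).
\]
\item[\rm (ii)] For $0<r<1$,
\begin{align*}
  \Lambda_\kappa(r)&\lesssim1+\int_{|\lambda|=1}N(r,1/f_\lambda)\,|d\lambda|,\\
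  \Lambda_\kappa(r)+M_1(r,g)&\lesssim1+\int_{|\lambda|=1}T(r,f_\lambda)\,|d\lambda|.
\end{align*}
\end{itemize}
The comparison constants depend only on an upper bound for $\nm{A}$.
\end{theorem}

By Corollary~\ref{cor:sep}, the initial values are immaterial as $r\to1^-$. In particular, if $|B|\le\kappa^{-2}|A|$, then the counting function of each solution of $f''+Bf=0$ is dominated by the average of $N(r,1/f_\lambda)$. The two thresholds play the roles of the constants of Nehari and Kraus. Part (i) is proved in Section~\ref{sec:upper}. Part (ii), which is the main point, is proved in Section~\ref{sec:lower}.

The average in (ii) cannot be dispensed with. Example~\ref{ex:rot} shows that $|A|$ does not determine the behavior of an individual equation, even in $H^\infty_2$. What can be determined is the weakest sufficient condition on $|A|$. We say that $A\in\HH(\D)$ \emph{forces} a property if all non-trivial solutions of $f''+Bf=0$ have this property whenever $B\in\HH(\D)$ and $|B|\le C|A|$ in $\D$ for some constant $C$. No uniformity with respect to $B$ or to the solution is required.

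\begin{theorem}\label{th:force}
Let $A\in\HH(\D)$, and let $g$ be its second primitive.
\begin{itemize}
\item[\rm (i)] $A$ forces $Z(f)$ to be uniformly separated if and only if $A\in H^\infty_2$ and the restriction of $\sigma$ to $E_t(A)$ is a Carleson measure for every $t>0$.
\item[\rm (ii)] $A$ forces $Z(f)$ to be a separated Blaschke sequence if and only if $A\in H^\infty_2$ and $\sigma(E_t(A))<\infty$ for every $t>0$.
\item[\rm (iii)] $A$ forces $f$ to be a function in $\NN$ with separated zeros if and only if $A\in H^\infty_2$, $\sigma(E_t(A))<\infty$ for every $t>0$, and $g\in H^1$.
\end{itemize}
\end{theorem}

Theorem~\ref{th:force}(i) is the analogue of Schwarz's theorem for uniform separation. Its sufficiency part is in essence contained in \cite{GN:2017}, where the Carleson condition enters only through a level set of the coefficient. To our knowledge the necessity is new in all three cases. Level set conditions of this type also describe the closures of $\mathrm{BMOA}$ and of $H^2\cap\mathcal B$ in the Bloch space $\mathcal B$, by results of Jones (see \cite{GZ:1993}) and of Monreal Gal\'an and Nicolau \cite{MN:2011}. Theorem~\ref{th:force} is proved in Section~\ref{sec:force}.

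Our method does not settle the case in which the zeros are allowed to be non-separated. In view of \cite{P:1982}, the following question remains.

\begin{question}
Is it true that $A\in\HH(\D)$ forces the Blaschke condition if and only if $\int_{E_t(A)}|A|^{1/2}\,dm<\infty$ for every $t>0$?
\end{question}

\section{Angle between solutions}\label{sec:angle}

From now on $M$ is an upper bound for the norms of the coefficients under consideration, $K=1+2M$, and comparison constants depend only on $M$ unless stated otherwise. Euclidean and pseudo-hyperbolic discs are denoted by $D(z,s)$ and $\Delta(z,s)$. Write
\[
  \delta(z)=1-|z|^2,\qquad d\tau=\delta^{-2}\,dm,\qquad \LL=\delta^2\partial\overline\partial.
\]
Both $\tau$ and $\LL$ are conformally invariant, and Green's formula reads
\begin{equation}\label{eq:green}
  \frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta-u(0)=2\int_{r\D}\LL u(z)\log\frac r{|z|}\,d\tau(z).
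\end{equation}
If $f$ solves \eqref{eq:de}, then $f^{[b]}=(f\circ\vp_b)(\vp_b')^{-1/2}$ solves the equation with the coefficient $A^{[b]}=(A\circ\vp_b)(\vp_b')^2$, and $\delta^2|A^{[b]}|=(\delta^2|A|)\circ\vp_b$. This transformation preserves the constant Wronskian $W=f_1f_2'-f_1'f_2$ of two solutions.

For a non-trivial solution $f$, define
\[
  v_f=\delta^{-1/2}\big(\sqrt K\,f,\ \delta f'+\overline zf\big)\in\C^2,\qquad H_f=|v_f|^2.
\]
The function $H_f$ is smooth and positive. Outside $Z(f)$ we have
\[
  H_f=\frac{|f|^2}{\delta}\left(K+\delta^2\Big|\partial\log\frac{|f|^2}{\delta}\Big|^2\right),
\]
and hence $H_{f^{[b]}}=H_f\circ\vp_b$. If $K$ were equal to one, $\log H_f$ would be a Busemann function on the surface that Epstein \cite{E:1986} associates with a quotient of solutions. The large weight $K$ makes it strictly subharmonic.

\begin{lemma}\label{lm:H}
Every non-trivial solution $f$ of \eqref{eq:de} satisfies
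\[
  \delta\,|\partial\log H_f|\le\sqrt K,\qquad \LL\log H_f\ge\frac15.
\]
\end{lemma}

\begin{proof}
By invariance and continuity, it suffices to work at the origin and to assume $f(0)\ne0$. Let $y=\delta f'/f+\overline z$ and $X=A+y^2$, so that $\log H_f=\log|f|^2-\log\delta+\log(K+|y|^2)$. At the origin,
\[
  \partial y=-X,\qquad \overline\partial y=1,\qquad \partial\overline\partial y=-y,
\]
and therefore $\partial|y|^2=y-\overline yX$ and $\partial\overline\partial|y|^2=|X|^2+1-2|y|^2$. It follows that
\begin{equation}\label{eq:grad}
  \partial\log H_f=y+\frac{y-\overline yX}{K+|y|^2}=\frac{(K+1)y-A\overline y}{K+|y|^2}
\end{equation}
and
\[
  \LL\log H_f=1+\frac{|X|^2+1-2|y|^2}{K+|y|^2}-\frac{|y-\overline yX|^2}{(K+|y|^2)^2}.
\]
Over the common denominator, the last expression has the numerator
\[
  K^2+K+K|X|^2+2\operatorname{Re}(\overline y^2X)-|y|^4.
\]
Since $2\operatorname{Re}(\overline y^2X)-|y|^4=|X|^2-|A|^2$, we obtain the identity
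\begin{equation}\label{eq:lap}
  \LL\log H_f=\frac{K^2+K-|A|^2+(K+1)|A+y^2|^2}{(K+|y|^2)^2}
\end{equation}
at the origin. Now $|A(0)|\le M\le K/2$. The modulus of \eqref{eq:grad} is at most $(K+1+M)/(2\sqrt K)\le\sqrt K$. In \eqref{eq:lap} the numerator is at least $\frac34(K^2+|X|^2)$, while the denominator is at most $(\frac32K+|X|)^2\le\frac{13}4(K^2+|X|^2)$. The assertion follows, as $3/13>1/5$.
\end{proof}

For non-trivial solutions $f_1,f_2$, let
\[
  \omega=\omega(f_1,f_2)=\frac{|\det(v_{f_1},v_{f_2})|}{|v_{f_1}|\,|v_{f_2}|}
  =\frac{\sqrt K\,|W|}{\sqrt{H_{f_1}H_{f_2}}}.
\]
This is the sine of the angle between the complex lines spanned by $v_{f_1}$ and $v_{f_2}$. Thus $0\le\omega\le1$, and $\omega$ is conformally invariant. Fix a smooth radial function $\chi$ such that $0\le\chi\le1$, $\chi(z)=1$ for $|z|\le3/4$, and $\chi(z)=0$ for $|z|\ge7/8$. We count the zeros near $z$ by
\[
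  n_f(z)=\sum_{\zeta\in Z(f)}\chi\big(\vp_z(\zeta)\big).
\]

\begin{lemma}\label{lm:angle}
Let $f_1,f_2$ be linearly independent solutions of \eqref{eq:de}. The following assertions hold:
\begin{itemize}
\item[\rm (i)] $\delta|\partial\log\omega|\le\sqrt K$, and $\LL\omega^\ve\le-\ve\omega^\ve/10$ for $0<\ve\le1/(10K)$;
\item[\rm (ii)] $\int_\D\omega^q|\vp_b'|\,d\sigma\le C(q,M)$ for $0<q<\infty$ and $b\in\D$;
\item[\rm (iii)] $R=\log(H_{f_1}/H_{f_2})$ satisfies $\delta|\partial R|+|\LL R|\lesssim\omega$;
\item[\rm (iv)] $Z(f_1)$ is separated with a constant depending only on $M$, $\varrho(z,Z(f_2))\lesssim\omega(z)$ for $z\in Z(f_1)$, and $|n_{f_1}-n_{f_2}|\lesssim\omega$ in $\D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lm:H} gives $\delta|\partial\log\omega|\le\sqrt K$ and $\LL\log\omega\le-1/5$. Hence
\[
  \LL\omega^\ve=\ve\omega^\ve\big(\LL\log\omega+\ve\delta^2|\partial\log\omega|^2\big)\le\ve\omega^\ve(\ve K-1/5).
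\]

(ii) We may assume $b=0$ and $q\le1/(10K)$. By (i) and \eqref{eq:green}, we have $\int_{r\D}\omega^q\log(r/|z|)\,d\tau\le5/q$. Let $r\to1^-$ and use $\delta(z)\le2\log(1/|z|)$.

(iii) It suffices to consider the origin. Multiply $f_1,f_2$ by constants so that $v_{f_1}(0)$ and $v_{f_2}(0)$ are unit vectors with a non-negative inner product. This inner product is $(1-\omega(0)^2)^{1/2}$, so
\begin{equation}\label{eq:close}
  |v_{f_1}(0)-v_{f_2}(0)|\le\sqrt2\,\omega(0).
\end{equation}
Substitute $y=f'(0)/f(0)$ in \eqref{eq:grad} and \eqref{eq:lap}. When $|v_f(0)|=1$, their right-hand sides become polynomials in $f(0)$, $f'(0)$ and their conjugates, with coefficients bounded in terms of $M$. Now (iii) follows from \eqref{eq:close}.

(iv) We keep this normalization. The first estimate of Lemma~\ref{lm:H}, applied to $f_1$, $f_2$ and $f_1-f_2$, gives
\[
  |f_j(z)|+|f_j'(z)|\asymp1,\qquad |f_1(z)-f_2(z)|\lesssim\omega(0),\qquad |z|\le19/20,
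\]
and $|f_j''|\lesssim1$ in the same disc by \eqref{eq:de}. Consequently there is $c=c(M)>0$ such that $|f_j(z)|\gtrsim|z-\zeta|$ whenever $\zeta\in Z(f_j)$, $|\zeta|\le9/10$ and $|z-\zeta|\le c$. By invariance this proves the separation, and in particular $n_{f_j}\lesssim1$.

The remaining claims at the origin are therefore trivial unless $\omega(0)$ is small. In that case Rouch\'e's theorem shows that each zero of either solution in $|z|\le9/10$ lies within distance $C\omega(0)$ of a zero of the other solution. By separation this pairing is one-to-one. Both claims follow, since $\chi$ is Lipschitz continuous.
\end{proof}

\section{Separation theorem}\label{sec:sep}

Let $f$ be a non-trivial solution and $z\in\D\setminus Z(f)$. If $f_1$ is a non-trivial solution vanishing at $z$, then $\omega(f_1,f)=\sqrt K\,|f|/\sqrt{\delta H_f}$ at $z$. Thus Lemma~\ref{lm:angle}(iv) implies
\begin{equation}\label{eq:Y}
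  Y_f(z):=\frac{\sqrt{\delta(z)H_f(z)}}{|f(z)|}\lesssim\frac1{\varrho(z,Z(f))}.
\end{equation}
Note also that $\omega$, $\delta$ and $|\vp_b'|$ vary by bounded factors in each disc $\Delta(z,1/2)$.

\begin{proof}[Proof of Theorem~\ref{th:sep}]
(i) Choose $0<c=c(M)<1/2$ such that the discs $\Delta(z,c)$, $z\in Z(f_1)$, are pairwise disjoint. By Lemma~\ref{lm:angle}(iv),
\[
  \varrho\big(z,Z(f_2)\big)^q\big(1-|\vp_b(z)|^2\big)\le C(q,M)\int_{\Delta(z,c)}\omega^q|\vp_b'|\,d\sigma,\quad z\in Z(f_1).
\]
Sum over $z$ and apply Lemma~\ref{lm:angle}(ii).

(ii) Let $\ve=1/(10K)$ and $V=R+C_0\omega^\ve$. By Lemma~\ref{lm:angle}(i) and (iii), we can choose $C_0=C_0(M)>0$ such that $\LL V\le-\omega^\ve$, and then $\delta^2|\partial V|^2\lesssim\omega^{2\ve}\le\omega^\ve$. Therefore
\[
  \LL e^{pV}=pe^{pV}\big(\LL V+p\,\delta^2|\partial V|^2\big)\le0
\]
for a sufficiently small $p=p(M)\le1/4$. Hence the means of $e^{pR}\le e^{pV}$ over the circles $|z|=r$ are bounded. Since $|f_1/f_2|\le e^{R/2}Y_{f_2}$, the Cauchy-Schwarz inequality and \eqref{eq:Y} give
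\[
  \left(\int_0^{2\pi}\left|\frac{f_1(re^{i\theta})}{f_2(re^{i\theta})}\right|^pd\theta\right)^2
  \lesssim\int_0^{2\pi}e^{pR(re^{i\theta})}\,d\theta\int_0^{2\pi}\frac{d\theta}{\varrho(re^{i\theta},Z(f_2))^{1/2}}.
\]
For $1/2<r<1$, divide the circle into arcs of length comparable to $1-r$. Only boundedly many zeros of $f_2$ lie within pseudo-hyperbolic distance $1/2$ of one arc, so each arc contributes $O(1-r)$ to the last integral. This proves (ii).

(iii) Let $w=f_1/f_2$, so that $w^\#=|W|/(|f_1|^2+|f_2|^2)$. Consider a point where $H_{f_1}\ge H_{f_2}$, the other case being symmetric. The definition of $\omega$ gives $\delta w^\#\le\omega Y_{f_1}^2$. The identity $\delta W=f_1(\delta f_2'+\overline zf_2)-f_2(\delta f_1'+\overline zf_1)$ and the Cauchy-Schwarz inequality give $\delta w^\#\le\sqrt2\,Y_{f_1}$. By taking the geometric mean,
\[
  \delta(z)w^\#(z)\lesssim\omega(z)^{1/2}\,\varrho\big(z,Z(f_1)\cup Z(f_2)\big)^{-3/2}.
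\]
By separation, the last factor has uniformly bounded $\tau$-integrals over pseudo-hyperbolic discs of radius $1/2$. Covering $\D$ by such discs with bounded overlap, we get $\int w^\#|\vp_b'|\,dm\lesssim\int\omega^{1/2}|\vp_b'|\,d\sigma$. Lemma~\ref{lm:angle}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
The zeros of $f_1$ at distance at least $1/2$ from $Z(f_2)$ are controlled by Theorem~\ref{th:sep}(i), and each zero of $f_2$ has boundedly many zeros of $f_1$ within distance $1/2$. Hence
\begin{equation}\label{eq:transfer}
  \sum_{z\in Z(f_1)}\big(1-|\vp_b(z)|^2\big)\lesssim1+\sum_{z\in Z(f_2)}\big(1-|\vp_b(z)|^2\big),\quad b\in\D,
\end{equation}
which settles (i) and (ii). By Theorem~\ref{th:sep}(ii), applied to $f_1/f_2$ and to $f_2/f_1$, the means of $\big|\log|f_1/f_2|\big|$ over $|z|=r$ are bounded for $1/2<r<1$. This and Jensen's formula give the two asymptotic equalities, and hence (iii). Finally, (iv) follows from Theorem~\ref{th:sep}(ii) and H\"older's inequality.
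\end{proof}

\begin{example}\label{ex:log}
Let $h(z)=\sum_{k\ge1}kz^{2^k}$ and $A=-h''-(h')^2$. Then $\delta^2|A|\lesssim(\log(e/\delta))^2$, and $e^h$ is a zero-free solution of \eqref{eq:de}. A primitive $w$ of $e^{-2h}$ is a quotient of two solutions. Since the $L^1$ and $L^2$ norms of lacunary series are comparable, $T(r,w')\asymp(\log\frac1{1-r})^{3/2}$ as $r\to1^-$. The derivative of a quotient of bounded functions has characteristic $O(\log\frac1{1-r})$, so $w\notin\NN$. All zero-sequences satisfy the Blaschke condition only if $w\in\NN$ \cite[Lemma~3]{H:2013}, and therefore some zero-sequence violates it. \hfill$\diamond$
\end{example}

\section{Upper bounds for zeros and growth}\label{sec:upper}

We use the description of $H^1$ by area functions \cite{AB:1988}. If $F\in\HH(\D)$, $F(0)=F'(0)=0$ and $k\in\{1,2\}$, then
\begin{equation}\label{eq:area}
  \nm{F}_{H^1}\asymp\int_{\partial\D}\left(\int_{\Gamma(\zeta)}|F^{(k)}|^2\delta^{2k-2}\,dm\right)^{1/2}|d\zeta|
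\end{equation}
with absolute constants, where $\Gamma(\zeta)=\{z\in\D:|z-\zeta|<2(1-|z|)\}$. The first lemma concerns small coefficients.

\begin{lemma}\label{lm:small}
There is an absolute constant $0<\ve_0\le1/8$ such that, if $\nm{A}\le\ve_0$, then the solution of \eqref{eq:de} with $f(0)=1$ and $f'(0)=0$ has the form $e^h$, where $h(0)=0$, $(1-|z|)|h'(z)|\le1/4$ and $M_1(r,h)\lesssim M_1(r,g)$ for $0<r<1$.
\end{lemma}

\begin{proof}
The function $y=f'/f$ satisfies $y'=-A-y^2$ and $y(0)=0$. As long as $(1-|z|)|y(z)|\le2\ve_0$ on an initial segment of a radius, integration gives $(1-|z|)|y(z)|\le\ve_0+4\ve_0^2\le3\ve_0/2$ on that segment. By continuity the bound holds on the whole radius, and so $f=e^h$ with $(1-|z|)|h'(z)|\le2\ve_0$. Since $h''=-g''-(h')^2$, an application of \eqref{eq:area} to $h(rz)$ and $g(rz)$ yields
\[
  M_1(r,h)\le C\,M_1(r,g)+C\ve_0\,M_1(r,h)
\]
with an absolute constant $C$. It remains to choose $\ve_0\le1/(2C)$.
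\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}(i)]
We may assume $\lambda=1$, and we write $f$ for the corresponding solution. Following Jones (see \cite{GZ:1993}), split the reproducing formula
\[
  A(z)=5\int_\D\frac{A(u)\,\delta(u)^4}{(1-\overline uz)^6}\,dm(u)=A_1(z)+A_2(z),
\]
where $A_2$ is the integral over $E=E_{1/\kappa}(A)$. By \cite[Lemma~3.10]{Z:2007}, $\nm{A_1}\le C/\kappa$ with an absolute constant $C$. Fix $\kappa\ge3600$ so large that $C/\kappa\le\ve_0$. The mean of $|1-\overline uz|^{-6}$ over $|z|=s$ is $O((1-s|u|)^{-5})$, and hence
\begin{align*}
  P(r):=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^r|A_2(se^{i\theta})|(1-s)\,ds\,d\theta
  &\lesssim\int_E\frac{\delta(u)^2}{(1-r|u|)^3}\,dm(u)\\
  &\lesssim\Lambda_{1/\kappa}(r)+1.
\end{align*}
In the last step the integrand is $O(1/\delta(u))$ for $|u|<r$ and $O(1/(1-r))$ for $|u|\ge r$.

Let $e^h$ be the solution given by Lemma~\ref{lm:small} for the coefficient $A_1$. Then $F=fe^{-h}$ satisfies $(e^{2h}F')'=-A_2e^{2h}F$, $F(0)=1$ and $F'(0)=0$. Integration along radii gives
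\[
  F(z)=1-\int_0^z\left(\int_\zeta^ze^{2h(\zeta)-2h(x)}\,dx\right)A_2(\zeta)F(\zeta)\,d\zeta.
\]
Here $|e^{2h(\zeta)-2h(x)}|\le\big((1-|\zeta|)/(1-|x|)\big)^{1/2}$, so the inner integral has modulus at most $2(1-|\zeta|)$. By Gronwall's lemma,
\[
  \log|F(re^{i\theta})|\le2\int_0^r|A_2(se^{i\theta})|(1-s)\,ds.
\]
Thus $N(r,1/f)=N(r,1/F)\le T(r,F)\le2P(r)$, which is the first assertion. The second primitives $g_j$ of $A_j$ satisfy $M_1(r,g_2)\le P(r)$ and $g_1=g-g_2$. Consequently,
\[
  T(r,f)\le T(r,F)+M_1(r,h)\lesssim P(r)+M_1(r,g_1)\lesssim P(r)+M_1(r,g).\qedhere
\]
\end{proof}

\section{Lower bounds for zeros and growth}\label{sec:lower}

With Theorem~\ref{th:force} in mind, we consider the equations
\begin{equation}\label{eq:pencil}
  f''+(B+\lambda A)f=0,\quad \lambda\in\C.
\end{equation}
An \emph{analytic family} is a choice of non-trivial solutions $f_\lambda$ of \eqref{eq:pencil} such that $f_\lambda(z)$ is analytic in $\D\times\C$. Initial values independent of $\lambda$ produce such a family. The use of subharmonicity in a parameter to bound growth from below goes back to Herman \cite{He:1983}; here it is combined with the length-area method.

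The first lemma exploits the fact that $\sqrt\lambda$ has no continuous branch on a circle around the origin.

\begin{lemma}\label{lm:wind}
Let $A,B\in\HH(\D)$ satisfy $|A(0)|>3600$ and $|B|\le|A|/100$ in $D(0,1/2)$, and let $f_\lambda$ be an analytic family.
\begin{itemize}
\item[\rm (i)] For each $1/4\le s\le1/2$ there is $\lambda$ with $|\lambda|=s$ such that $f_\lambda$ has a zero in $D(0,1/2)$. If $|A(0)|$ exceeds a suitable absolute constant, then this $f_\lambda$ has two zeros in $D(0,1/2)$ at distance at most $40|A(0)|^{-1/2}$ from each other.
\item[\rm (ii)] There is an absolute constant $c>0$ such that $I(1+J)\ge c$, where
\begin{align*}
  I&=\int_{D(0,1/2)}\#\{z\in D(0,3/4):f_\lambda(z)=0\}\,dm(\lambda),\\
  J&=\int_{D(0,3/4)}\#\{\lambda\in D(0,1/2):f_\lambda(z)=0\}\,dm(z).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z_1$ maximize $(1/2-|z|)^2|A(z)|$ in $D(0,1/2)$, and put $d=(1/2-|z_1|)/3$ and $\mu=(s|A(z_1)|)^{1/2}$. Then $|A|\le\frac94|A(z_1)|$ in $D(z_1,d)$, and
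\[
  \mu^2\ge|A(0)|/4,\qquad (\mu d)^2\ge|A(0)|/144>25.
\]
For $|\lambda|=s$, the function $F(x)=f_\lambda(z_1+x/\mu)$ solves an equation $F''+QF=0$ in $D(0,\mu d)$, where
\[
  |Q|\le4,\qquad |Q(0)-\gamma|\le1/25,\qquad \gamma=\lambda A(z_1)/\mu^2,\qquad |\gamma|=1.
\]

Suppose that $F$ has no zeros in $D(0,5)$ for any $|\lambda|=s$. We claim that $y=F'/F$ satisfies $|y|\le4$ in $D(0,9/2)$. If $|y(x_0)|>4$ at a point of this disc, normalize $F'(x_0)=1$, so that $|F(x_0)|<1/4$. Successive approximations give
\[
  |F(x_0+\xi)-\xi|\le\tfrac14\cosh1+\tfrac12\sinh1-\tfrac12<\tfrac12,\quad |\xi|=\tfrac12,
\]
and $F$ has a zero in $D(0,5)$ by Rouch\'e's theorem. This proves the claim. Cauchy's estimate gives $|y'(0)|\le8/9$, and since $y'+y^2=-Q$,
\[
  |y(0)^2+\gamma|\le8/9+1/25<1.
\]
Thus $y(0)$ is a continuous non-vanishing function on the circle $|\lambda|=s$, and its square has winding number one. This is impossible. Hence, for some $\lambda$, the function $F$ has a zero $x_0\in D(0,5)$.

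If $|A(0)|$ is large, then so is $\mu d$, and $|Q(x)-Q(0)|\le8|x|/(\mu d)$ by Schwarz's lemma. Therefore $F/F'(x_0)$ is uniformly close in $D(0,10)$ to $\alpha^{-1}\sin(\alpha(x-x_0))$, where $\alpha^2=Q(0)$. It has a second zero near $x_0+\pi/\alpha\in D(0,9)$. The corresponding zeros of $f_\lambda$ are at distance at most $20/\mu$ from each other.

(ii) Zeros of non-trivial solutions are simple, so
\[
  \Sigma=\big\{(z,\lambda)\in D(0,3/4)\times D(0,1/2):f_\lambda(z)=0\big\}
\]
is a smooth complex curve on which $\lambda$ is a local coordinate. By a change of variable, $\int_\Sigma dm(\lambda)=I$ and $\int_\Sigma|dz/d\lambda|^2\,dm(\lambda)\le J$. Let $\rho(\lambda)$ be the minimum of $3/4$ and the moduli of the zeros of $f_\lambda$. This function is continuous by Hurwitz's theorem. Let $S_0$ consist of those $s\in(1/4,1/2)$ for which $\rho<3/4$ on the whole circle $|\lambda|=s$, and let $S_1=(1/4,1/2)\setminus S_0$. Then $I\ge\int_{S_0}2s\,ds\ge|S_0|/2$.

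If $s\in S_1$, then (i) shows that $\rho$ takes every value in $(1/2,3/4)$ on $|\lambda|=s$. Hence the image of $\Sigma$ under $(z,\lambda)\mapsto(|z|,|\lambda|)$ contains $(1/2,3/4)\times S_1$. Where $z\lambda\ne0$, this map is smooth and its Jacobian has modulus at most $|dz/d\lambda|$. The area formula and the Cauchy-Schwarz inequality yield
\[
  \frac{|S_1|}4\le\pi\int_\Sigma\left|\frac{dz}{d\lambda}\right|dm(\lambda)\le\pi\sqrt{IJ}.
\]
We conclude $1/4\le2I+4\pi\sqrt{IJ}$, which implies (ii).
\end{proof}

When Lemma~\ref{lm:wind}(ii) is applied far from the point where the initial values are prescribed, $J$ is large and the estimate is weak. Lemma~\ref{lm:angle} allows us to move the initial point at a bounded cost.

\begin{proposition}\label{pr:lower}
Let $\nm{A}+\nm{B}\le M$, and let $E\subset E_{3600}(A)$ be an open set such that $|B|\le|A|/100$ in $\Delta(z,1/2)$ for all $z\in E$. Then every analytic family $f_\lambda$ satisfies
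\[
  \sigma(E\cap r\D)\lesssim1+\int_\D\ \sum_{z\in Z(f_\lambda)\cap r\D}(1-|z|^2)\,dm(\lambda),\quad 0<r\le1.
\]
\end{proposition}

\begin{proof}
We may assume $1/2<r<1$. For $b\in\D$, let $f_{\lambda,b}$ be the solution of \eqref{eq:pencil} with $f_{\lambda,b}(b)=1$ and $f_{\lambda,b}'(b)=0$. Put $\ve=1/(10K)$, and define smooth functions of $z\in\D$ by
\[
  n=\int_\D n_{f_\lambda}\,dm(\lambda),\qquad
  n_b=\int_\D n_{f_{\lambda,b}}\,dm(\lambda),\qquad
  \Omega_b=\int_\D\omega(f_\lambda,f_{\lambda,b})^\ve\,dm(\lambda).
\]
Note that $0\le\Omega_b\le1$, and that $\omega\equiv0$ for linearly dependent solutions. By Lemma~\ref{lm:angle}(i) and (iv), there is $C_1=C_1(M)>0$ such that
\begin{equation}\label{eq:move}
  n_b\le n-C_1\LL\Omega_b.
\end{equation}

First, we bound $n_b$ from below. Define
\[
  \ell_b(\zeta)=\int_\D\log\left|\frac{f_{\lambda,b}(\zeta)}{f_{0,b}(\zeta)}\right|dm(\lambda),\qquad
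  U_b(z)=\int_\D\ell_b(\zeta)\,\chi\big(\vp_z(\zeta)\big)\,d\tau(\zeta).
\]
The function $\ell_b$ is a difference of two subharmonic functions which vanish at $b$, so it is locally integrable and $U_b$ is smooth. Jensen's formula in the variable $\lambda$ gives
\begin{equation}\label{eq:jensen}
  \ell_b(\zeta)\ge\#\{\lambda\in D(0,1/2):f_{\lambda,b}(\zeta)=0\}\int_{1/2}^12s\log(2s)\,ds,\quad \zeta\notin Z(f_{0,b}).
\end{equation}
In particular, $U_b\ge0$. The kernel $\chi(\vp_z(\zeta))$ depends only on $\varrho(z,\zeta)$, and hence $\LL$ has the same effect on it in either variable. Since $\int\log|f|\,\LL\psi\,d\tau=\frac12\sum_{\zeta\in Z(f)}\psi(\zeta)$ for test functions $\psi$, we obtain
\begin{equation}\label{eq:LU}
  \LL U_b=\tfrac12\big(n_b-n_{f_{0,b}}\big)\le\tfrac12\,n_b.
\end{equation}
Lemma~\ref{lm:H} shows that $|f_{\lambda,b}|\lesssim1$ in $\Delta(b,7/8)$ for $\lambda\in\D$, while $\int\log|f_{0,b}|\,(\chi\circ\vp_b)\,d\tau\ge0$ by subharmonicity. Thus
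\begin{equation}\label{eq:Ub}
  U_b(b)\lesssim1.
\end{equation}
For $z\in E$, apply Lemma~\ref{lm:wind}(ii) to $A^{[z]}$, $B^{[z]}$ and the family $f_{\lambda,b}^{[z]}$. Then $I\le n_b(z)$, and $J\lesssim U_b(z)$ by \eqref{eq:jensen}. Therefore
\begin{equation}\label{eq:local}
  n_b(z)\big(1+U_b(z)\big)\gtrsim1,\quad z\in E,\quad b\in\D.
\end{equation}

Second, we patch the different initial points together. Let $u_b=U_b+C_1\Omega_b\ge0$. By \eqref{eq:move}, \eqref{eq:LU} and \eqref{eq:Ub}, there is $C_2=C_2(M)$ such that
\[
  \LL u_b\le n-\tfrac12\,n_b,\qquad u_b(b)<C_2.
\]
Let $\psi$ be a smooth function with compact support in $E$ and $0\le\psi\le1$. Since $U_b\le u_b$, the estimate \eqref{eq:local} provides $c=c(M)>0$ such that
\begin{equation}\label{eq:patch}
  \LL u_b\le n-c\psi\quad\text{in the open set }\{u_b<C_2\}.
\end{equation}
Finitely many of these sets, corresponding to $b_1,\dotsc,b_k$, cover the closure of $r\D$. Put $u=\min_ju_{b_j}$, so that $0\le u<C_2$ there. Let $v$ be a smooth real solution of $\LL v=n-c\psi$ in a neighborhood of this closed disc. If the minimum at a point of the closed disc is attained by $u_{b_j}$, then $u_{b_j}-v$ is superharmonic near that point by \eqref{eq:patch}, and it majorizes $u-v$ with equality at the point. Hence the continuous function $u-v$ satisfies the mean value inequality on small circles, and is superharmonic. By \eqref{eq:green},
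\begin{align*}
  2\int_{r\D}(n-c\psi)\log\frac r{|z|}\,d\tau
  &=\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta-v(0)\\
  &\ge\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta-u(0)\ge-C_2.
\end{align*}
Let $\psi$ increase to the characteristic function of $E$. Since $n\lesssim1$, and $\log(r/|z|)\lesssim\delta(z)$ for $|z|\ge1/2$, we deduce
\begin{equation}\label{eq:almost}
  \int_{E\cap r\D}\log\frac r{|z|}\,d\tau\lesssim1+\int_{r\D}n\,d\sigma.
\end{equation}

Now $\log(r/|z|)\ge\delta(z)/4$ for $|z|\le2r-1$, and the annulus $2r-1<|z|<r$ has $\sigma$-measure at most $\log2$. So the left-hand side of \eqref{eq:almost} is at least $(\sigma(E\cap r\D)-\log2)/4$. On the other hand, a zero $\zeta$ of $f_\lambda$ contributes $O(\delta(\zeta))$ to $\int_{r\D}n_{f_\lambda}\,d\sigma$, and it contributes only if $1-|\zeta|\gtrsim1-r$. By separation there are $O(1/(1-r))$ such zeros, so those outside $r\D$ contribute $O(1)$ in total. The assertion follows.
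\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}(ii)]
For $|\lambda|\le1$, the solution $f_\lambda$ has $O(1/(1-r))$ zeros in $r\D$, and $1-|z|\le\log(r/|z|)+1-r$ for each of them. Hence Proposition~\ref{pr:lower}, with $B=0$ and $E=E_\kappa(A)$, gives
\[
  \Lambda_\kappa(r)\lesssim1+\int_\D N(r,1/f_\lambda)\,dm(\lambda).
\]
By Jensen's formula, $N(r,1/f_\lambda)$ is the mean of $\log|f_\lambda|$ over $|z|=r$. It is therefore subharmonic in $\lambda$, and its average over $\D$ is at most its average over $\partial\D$. This proves the first assertion.

Since $N(r,1/f_\lambda)\le T(r,f_\lambda)$, it remains to estimate $M_1(r,g)$. Let $\lambda_0=\ve_0/K$. For $|\lambda|<\lambda_0$, Lemma~\ref{lm:small} gives $f_\lambda=e^{h_\lambda}$, where $h_\lambda''+(h_\lambda')^2=-\lambda A$ and $\delta|h_\lambda'|\le1/2$. The derivative $k_\lambda=\partial h_\lambda/\partial\lambda$ satisfies $g''=-k_\lambda''-2h_\lambda'k_\lambda'$, so $M_1(r,g)\lesssim M_1(r,k_\lambda)$ by \eqref{eq:area}. If $|\lambda|+\eta<\lambda_0$ and $\eta>0$, then
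\[
  k_\lambda(z)=\frac1{\pi\eta}\int_0^{2\pi}e^{-it}\operatorname{Re}h_{\lambda+\eta e^{it}}(z)\,dt.
\]
As $h_\lambda(0)=0$, the mean of $|\operatorname{Re}h_\lambda|$ over $|z|=r$ is $2T(r,f_\lambda)$. It follows that
\begin{equation}\label{eq:g}
  M_1(r,g)\lesssim\frac1\eta\int_0^{2\pi}T\big(r,f_{\lambda+\eta e^{it}}\big)\,dt.
\end{equation}
Choose $\lambda=0$ and $\eta=\lambda_0/2$. The subharmonicity of $\lambda\mapsto T(r,f_\lambda)$ completes the proof.
\end{proof}

\begin{example}\label{ex:rot}
Let $h(z)=\beta\sum_{k\ge0}z^{2^k}$ and $A=-h''-(h')^2$, where $\beta$ is large. With absolute constants, $\delta|h'|+\delta^2|h''|\lesssim\beta$, and the mean of $\delta^2|h'|^2$ over each circle $|z|=r\ge1/2$ is comparable to $\beta^2$. Thus $A\in H^\infty_2$, the set $E_\kappa(A)$ occupies a fixed proportion of each such circle, and $\Lambda_\kappa(r)\asymp\log\frac1{1-r}$ as $r\to1^-$. Since $e^h$ is a zero-free solution of \eqref{eq:de}, all zero-sequences are uniformly separated by Corollary~\ref{cor:sep}.

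By Theorem~\ref{th:comp}, however, the quotients $N(r,1/f_\lambda)/\log\frac e{1-r}$ are uniformly bounded for $|\lambda|=1$, and their averages stay away from zero as $r\to1^-$. Fatou's lemma and Corollary~\ref{cor:sep} show that, for a set of $\lambda\in\partial\D$ of positive length, no non-trivial solution of $f''+\lambda Af=0$ has zeros satisfying the Blaschke condition. \hfill$\diamond$
\end{example}

\section{Necessary and sufficient coefficient conditions}\label{sec:force}

\begin{proof}[Proof of Theorem~\ref{th:force}]
We begin with the sufficiency. The stated conditions pass from $A$ to any $B$ with $|B|\le C|A|$; for the condition $g\in H^1$ this follows from \eqref{eq:area}. Hence it is enough to consider \eqref{eq:de} itself, whose zero-sequences are separated by Lemma~\ref{lm:angle}(iv). In (ii) and (iii), apply Theorem~\ref{th:comp}(i) and Corollary~\ref{cor:sep}. In (i), note that
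\[
  \sigma\big(E_{1/\kappa}(A^{[b]})\big)=\int_{E_{1/\kappa}(A)}|\vp_b'|\,d\sigma
\]
is bounded for $b\in\D$. By Theorem~\ref{th:comp}(i) applied to $A^{[b]}$, for each $b$ some non-trivial solution $f$ of \eqref{eq:de} satisfies $\sum_{z\in Z(f)}(1-|\vp_b(z)|^2)\le C$, where $C$ is independent of $b$. By \eqref{eq:transfer}, a bound of this type holds for all non-trivial solutions.

We turn to the necessity in (i) and (ii). The hypotheses do not change when $A$ is multiplied by a non-zero constant, so it suffices to treat the level $t_0=3\cdot3600$. Let $\mathcal X$ be the closed unit ball of $H^\infty$. It is a compact metric space in the topology of locally uniform convergence. For $\phi\in\mathcal X$, let $F_\phi$ solve $f''+\phi Af=0$ with $F_\phi(0)=1$ and $F_\phi'(0)=0$. In the case (i), define
\[
  \Phi(\phi)=\sup_{\substack{z,\zeta\in Z(F_\phi)\\ z\ne\zeta}}\frac1{\varrho(z,\zeta)}
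  +\sup_{b\in\D}\sum_{z\in Z(F_\phi)}\big(1-|\vp_b(z)|^2\big),
\]
where an empty supremum is zero. In the case (ii), take only $b=0$ in the second term. The function $\Phi$ is finite by the hypothesis, and lower semicontinuous by Hurwitz's theorem. By Baire's theorem it is bounded on a non-empty open set $\mathcal U\subset\mathcal X$. By considering $s\phi(sz)$ with $s$ close to one, we find $\phi_0\in\mathcal U$ which is continuous in $\overline\D$ and satisfies $\nm{\phi_0}_{H^\infty}<1$.

Fix $\xi\in\partial\D$, and let $p_\eta(z)=\eta/(\eta+1-\overline\xi z)$ for $\eta>0$. Then $|p_\eta|\le1$, $|1-p_\eta|\le1$ and $p_\eta(\xi)=1$. As $\eta\to0^+$, the functions $p_\eta$ tend to zero uniformly outside each neighborhood of $\xi$. Choose $\eta$ so small that $\phi_1=(1-p_\eta)\phi_0\in\mathcal U$. Since $\phi_1(\xi)=0$ and $\nm{\phi_1}_{H^\infty}<1$, we can then choose $p=p_{\eta'}$ such that
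\[
  \phi_1+\lambda p/2\in\mathcal U,\quad |\lambda|\le1.
\]
The corresponding solutions belong to an analytic family $f_\lambda$ for the coefficients $B+\lambda\widetilde A$, where $B=\phi_1A$ and $\widetilde A=pA/2$. There is an open neighborhood $V_\xi$ of $\xi$ such that $|p|>2/3$ and $|\phi_1|<1/300$ in $\Delta(z,1/2)$ for all $z\in V_\xi\cap\D$. In these discs $|\widetilde A|\ge|A|/3$ and $|B|\le|\widetilde A|/100$.

The zero-sequences of $f_\lambda$, $|\lambda|\le1$, are separated with a common constant. Therefore the second part of Lemma~\ref{lm:wind}(i), applied to $\widetilde A^{[z]}$ and $B^{[z]}$, shows that $\delta^2|A|$ is bounded in $V_\xi\cap\D$. Finitely many sets $V_\xi$ cover $\D$ apart from a compact subset, and we conclude $A\in H^\infty_2$.

Now Proposition~\ref{pr:lower} applies to $\widetilde A$, $B$ and $E=E_{t_0}(A)\cap V_\xi$. After the transformation by $\vp_b$, and with $r=1$, it gives
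\[
  \int_E|\vp_b'|\,d\sigma\lesssim1+\int_\D\ \sum_{z\in Z(f_\lambda)}\big(1-|\vp_b(z)|^2\big)\,dm(\lambda)
  \le1+\sup_{\mathcal U}\Phi,
\]
for all $b\in\D$ in the case (i), and for $b=0$ in the case (ii). Summing over the finite cover proves the necessity in both cases.

Finally, assume that $A$ forces the property in (iii). Zeros of functions in $\NN$ satisfy the Blaschke condition, so by (ii) it only remains to show that $g\in H^1$. Let $f_\lambda$ be as in Theorem~\ref{th:comp}. The function $\lambda\mapsto\sup_{0<r<1}T(r,f_\lambda)$ is finite and lower semicontinuous. By Baire's theorem it is bounded on some closed disc contained in $D(0,\lambda_0)$, and then \eqref{eq:g} yields $g\in H^1$.
\end{proof}

\end{document}
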